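\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\Ureg}{U_{\mathrm{reg}}}

\title[Hitchin systems and KP equations]{Hitchin systems, the Liouville form, and KP equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

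\begin{document}

\begin{abstract}
A short proof is given of the theorem of Hodge and Mulase that identifies the Hitchin integrable system with a restriction of the KP equations. A KP flow reglues a Higgs bundle at one point. This leaves the \v{C}ech cocycle of the Liouville form unchanged, so Cartan's formula gives the Hamiltonian of the flow: it is a Taylor coefficient of an eigenvalue of the Higgs field. The effectiveness of the projectivized Hitchin fibration and its embedding into a single quotient Grassmannian both follow from one application of the projection formula.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the theorem of Hodge and Mulase \cite{HM} relating Hitchin systems to the KP equations. For every curve of genus at least two and every rank $n$, we prove the following. The last statement is the main one.
\begin{enumerate}
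\item The Hitchin fibration of traceless Higgs bundles, taken modulo scaling, is a generically effective family of Jacobians (Theorem~\ref{thm:effective}; \cite[Theorem~3.1]{HM}).
\item The Krichever map generically embeds this family into a single quotient Grassmannian, and the KP flows are tangent to its fibers (Theorem~\ref{thm:absolute}; \cite[Theorem~5.5]{HM}).
\item The moduli space of Higgs bundles of degree $n(g-1)$ is birational to a KP orbit in the relative quotient Grassmannian, and the KP equations pull back to the Hitchin system (Theorem~\ref{thm:main}; \cite[Theorem~5.6]{HM}).
\end{enumerate}
Two conventions of \cite{HM} have to be made precise for these statements to hold; see Remark~\ref{rem:conventions}. The results of \cite{HM} on symplectic groups and mirror symmetry are not treated here.

The proof rests on two observations. Suppose that a Higgs field $\phi$ has distinct eigenvalues $x_1(z)dz,\dots,x_n(z)dz$ at a point $p$, and use a frame near $p$ that diagonalizes it. A KP flow multiplies this frame by a diagonal matrix $e^{ta(z)}$ that does not depend on the moduli. Such a factor cancels from the Kodaira--Spencer cocycle of the bundle. The flow therefore preserves the Liouville form $\eta$, and its Hamiltonian is the value of $\eta$ on the generating vector field, namely
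\[
\res_p\sum_i a_i(z)x_i(z)\,dz .
\]
The second observation is that, for a smooth spectral curve, a traceless Higgs field commutes with no traceless Higgs field other than its own multiples. Hence the framed bundle remembers the Higgs field up to scale.

The comparison of the Hitchin and KP systems goes back to Li and Mulase \cite{LM1} and to Donagi and Markman \cite[Section~6]{DM}. The interpretation of KP flows as regluing is older \cite{SW,AB}. The idea that the Hamiltonians of these flows come from a moment map is that of \cite{DM}, where it is carried out on the cotangent bundle of the space of bundles with infinite level structure. See also Ben-Zvi and Frenkel \cite{BF}, and Ben-Zvi and Nevins \cite[Theorem~5.4, Corollary~5.6]{BN}. These works cover situations that we do not need, such as ramification over $p$. Hitchin vector fields are computed in \v{C}ech terms in \cite{HuM}.

Our simplification is to read off the invariance of $\eta$ on the finite-dimensional moduli space itself. We need no infinite-dimensional phase space, no symplectic reduction, and no description of the tangent space or formula for the symplectic pairing on it. Nor do we assume the linearity of the Hitchin flows, or the reconstruction and orbit theorems of \cite{LM2}, on which \cite{HM} relies.

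The infinitesimal form of (1) was proved before \cite{HM} by Biswas and G\'omez \cite[Proposition~4.2]{BG}, using the normal bundle sequence. Formula (\ref{eq:sections}) occurs in their proof. We combine that formula with the theorem of de Franchis, which avoids deformation theory and also gives a finiteness statement, and we use it a second time to prove (2). Lemma~\ref{lem:recover} is the familiar injectivity of the Krichever map on a fixed curve \cite{M}. Its application to a relative Grassmannian, and the use of companion matrices there, appear in Hern\'andez-Serrano, Mu\~noz Porras and Plaza Mart\'in \cite[Section~3]{HMP}.

Section~\ref{sect:Hitchin} lists the standard facts on Higgs bundles that we use. Section~\ref{sect:effective} proves (1). In Section~\ref{sect:regluing} we find the Hamiltonians of the regluing flows, and in Section~\ref{sect:KP} we pass to the Grassmannian and prove (2) and (3).

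\section{Higgs bundles and the Hitchin system}
\label{sect:Hitchin}

Let $C$ be a smooth connected complex projective curve of genus $g\ge2$ with canonical bundle $K$. Let $\cH=\cH_C(n,d)$ be the moduli space of stable Higgs bundles $(E,\phi)$ of rank $n$ and degree $d$, where $\phi\in H^0(C,\End(E)\otimes K)$. It is a smooth irreducible variety, and it carries a universal family locally in the \'etale topology \cite{N,Si}. The \emph{Liouville form} $\eta$ assigns to a tangent vector the Serre pairing of $\phi$ with the induced deformation of $E$. The symplectic form of $\cH$ is $\omega=-d\eta$ \cite{H,BR}, and the Hamiltonian vector field of a function $f$ is defined by $df=\omega(X_f,\cdot)$.

We write out the definition of $\eta$. Given a holomorphic family of Higgs bundles over a small polydisc $B$, cover $C$ by discs $D_j$, choose trivializations $\beta_j:E|_{D_j\times B}\to\cO^{\oplus n}$, and put $g_{jk}=\beta_j\beta_k^{-1}$. A tangent vector $v$ to $B$ deforms $E$ by the cocycle $\beta_j^{-1}v(g_{jk})\beta_k$. Thus
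\begin{equation}
\label{eq:eta}
\eta(v)=\big[\tr\big(\phi\,\beta_j^{-1}v(g_{jk})\beta_k\big)\big]\in H^1(C,K)=\CC .
\end{equation}
The last identification is by residues. Suppose that a point $p$ lies only in $D_0$, and that $\theta$ is a meromorphic $1$-form on $D_0$ with no pole except $p$. Then the cocycle with $c_{0k}=\theta$ and $c_{jk}=0$ for $j,k\ne0$ has class $\res_p\theta$.

The coefficients of $\det(\tau-\phi)=\tau^n+s_1\tau^{n-1}+\dots+s_n$ define the \emph{Hitchin map}
\[
H:\cH\longrightarrow V^*_{GL}=\bigoplus_{k=1}^nH^0(C,K^k).
\]
The \emph{Hitchin system} consists of the Hamiltonian flows of linear coordinates $h_1,\dots,h_N$ of $V^*_{GL}$, regarded as functions on $\cH$.

Let $\pi:T^*C\to C$ be the projection, and read $\tau$ as the tautological section of $\pi^*K$. The polynomial above cuts out the \emph{spectral curve} $C_s\subset T^*C$. Since the polynomial is monic,
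\begin{equation}
\label{eq:push}
\pi_*\cO_{C_s}=\bigoplus_{k=0}^{n-1}K^{-k}\,\tau^k .
\end{equation}
In particular $H^0(C_s,\cO)=\CC$, so $C_s$ is connected. Let $\Ureg$ be the open set of those $s$ for which $C_s$ is smooth. For $s\in\Ureg$, the spectral correspondence \cite[Proposition~3.6]{BNR} is the isomorphism
\begin{equation}
\label{eq:BNR}
\Pic^{d+n(n-1)(g-1)}(C_s)\overset{\sim}{\longrightarrow}H^{-1}(s),
\qquad \cL\longmapsto(\pi_*\cL,\tau).
\end{equation}

Traceless Higgs fields lie over $V^*_{SL}=\{s_1=0\}$. In statements about them we assume $n\ge2$. Scaling $\phi$ by $\lambda\in\CC^*$ multiplies $s_k$ by $\lambda^k$, so $H$ induces a fibration over a weighted projective space,
\[
PH:\ \PP(\cH^{SL})=H^{-1}(V^*_{SL}\setminus\{0\})/\CC^*\longrightarrow\PP_w(V^*_{SL}).
\]

\section{The effective family of spectral curves}
\label{sect:effective}

The trace of a section of $\pi^*K$ on $C_s$ is its sum over the sheets, which is a $1$-form on $C$.

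\begin{lem}
\label{lem:rigid}
Let $s\in\Ureg\cap V^*_{SL}$.
\begin{enumerate}
\item The traceless sections of $\pi^*K$ on $C_s$ are the constant multiples of $\tau$.
\item If $H(E,\phi)=s$, the traceless Higgs fields on $E$ that commute with $\phi$ are the constant multiples of $\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Negative powers of $K$ have no sections. So (\ref{eq:push}) and the projection formula give
\begin{equation}
\label{eq:sections}
H^0(C_s,\pi^*K)=H^0(C,K)\oplus\CC\,\tau .
\end{equation}
The trace of $\alpha+\lambda\tau$ is $n\alpha-\lambda s_1=n\alpha$, which proves (1). A Higgs field on $E=\pi_*\cL$ that commutes with $\phi$ is $\pi_*\cO_{C_s}$-linear. It is therefore a map $\cL\to\cL\otimes\pi^*K$, that is, a section of $\pi^*K$, with the same trace. Thus (2) follows from (1).
\end{proof}

A family is \emph{generically effective} if its Kodaira--Spencer map is injective at a general point. Over $\PP_w(V^*_{SL})$ this is understood on local slices to the $\CC^*$-action.

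\begin{thm}[Effectiveness]
\label{thm:effective}
The fibration $PH$ is generically effective. Moreover, each principally polarized Abelian variety occurs as $\Jac(C_s)$ for only finitely many points of $(\Ureg\cap V^*_{SL})/\CC^*$.
\end{thm}

\begin{proof}
By Torelli's theorem, the polarized Jacobian determines $C_s$. By the theorem of de Franchis \cite{dF}, a smooth projective curve has only finitely many non-constant maps to a given curve of genus at least two. So there are finitely many possibilities for $\pi:C_s\to C$. By Lemma~\ref{lem:rigid}(1), the pair $(C_s,\pi)$ determines $\tau$ up to a scalar, and hence its characteristic polynomial $s$ up to $\CC^*$. This proves the finiteness.

The local period maps thus have discrete fibers. By the constant rank theorem their differential, which is the Kodaira--Spencer map of the Jacobians, is injective at a general point.
\end{proof}

\begin{rem}
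The lemma also recovers the result of \cite{BG,HM} that the family of \emph{curves} is effective at every smooth member. Let $\varepsilon^2=0$, let $\dot s\in V^*_{SL}$, and suppose that $C_{s+\varepsilon\dot s}$ is a trivial deformation of $C_s$. In a trivialization, the variation of $\pi$ lies in $H^0(C_s,\pi^*K^{-1})=0$. The variation of $\tau$ is then a traceless section of $\pi^*K$, so it equals $c\tau$ for a constant $c$. Hence $s+\varepsilon\dot s=(1+c\varepsilon)\cdot s$, and $\dot s$ is tangent to the $\CC^*$-orbit.
\end{rem}

\section{Regluing of Higgs bundles and the Hitchin flows}
\label{sect:regluing}

Fix $p\in C$ and a formal coordinate $z$ at $p$. Let $U_p\subset\Ureg$ be the Zariski open set over which $\pi:C_s\to C$ is unramified above $p$. It is non-empty, since it contains $(0,\dots,0,s_n)$ whenever $s_n$ has simple zeros and $s_n(p)\ne0$. Let $\tU\to U_p$ be the \'etale $S_n$-cover that records a numbering $\pi^{-1}(p)=\{p_1,\dots,p_n\}$, and put
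\[
\cM=\cH\times_{V^*_{GL}}\tU .
\]
This variety is \'etale over $\cH$, so it inherits $\eta$ and $\omega$.

At a point of $\cM$ the eigenvalues of $\phi$ at $p$ are distinct and numbered. Hence $E$ has a holomorphic trivialization $\beta$ near $p$ in which
\begin{equation}
\label{eq:frame}
\beta\phi\beta^{-1}=x\,dz,\qquad x=\diag(x_1,\dots,x_n),\qquad
x_i=\sum_{j\ge1}x_{ij}z^{j-1}.
\end{equation}
We call $\beta$ an \emph{eigenframe}. Eigenframes exist locally in families, and are unique up to an invertible diagonal factor. The $x_i\,dz$ are the expansions of the roots of the characteristic polynomial. By Hensel's lemma the $x_{ij}$ are therefore regular functions on $\tU$.

Let $\ft$ be the space of diagonal matrices, with standard basis $e_1,\dots,e_n$, and let $\ft_-=\ft((z))/\ft[[z]]$. Represent $a\in\ft_-$ by a diagonal matrix of meromorphic germs at $p$. Define $T_a(E,\phi)$ by keeping $(E,\phi)$ on $C\setminus\{p\}$ and declaring $e^a\beta$, instead of $\beta$, to be a holomorphic trivialization at $p$.

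Diagonal matrices commute, so $\phi$ still has the matrix $x\,dz$ in the new frame, and the result depends neither on $\beta$ nor on the representative of $a$. It is algebraic by GAGA, it varies holomorphically with the data, and $T_{a+b}=T_aT_b$.

\begin{lem}
\label{lem:transitive}
The maps $T_a$ define an action of $\ft_-$ on $\cM$ whose orbits are the fibers of $\cM\to\tU$. On each fiber, $t\mapsto T_{ta}$ is a linear flow.
\end{lem}

\begin{proof}
Write $E=\pi_*\cL$. The $i$-th component of $\beta$ trivializes $\cL$ near $p_i$, and $T_a$ multiplies it by $e^{a_i}$. So $T_a$ tensors $\cL$ with $\exp[a]\in\Pic^0(C_s)$, where $[a]\in H^1(C_s,\cO)$ is the class of the principal parts $a_i$ at the points $p_i$. Every class arises in this way, because $H^1(C_s,\cO(m\sum p_i))=0$ for large $m$. Since $\exp:H^1(C_s,\cO)\to\Pic^0(C_s)$ is onto, the lemma follows from (\ref{eq:BNR}).
\end{proof}

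Let $Y_a$ be the vector field that generates $T_{ta}$. The next proposition is the main step.

\begin{prop}
\label{prop:Liouville}
We have $T_a^*\eta=\eta$, and $Y_a$ is the Hamiltonian vector field of the function $\res_p\tr(ax)\,dz$.
\end{prop}

\begin{proof}
In (\ref{eq:eta}), take $D_0$ to be a small disc around $p$, the other discs to miss $p$, and $\beta_0$ to be an eigenframe. Applying $T_a$ to the family replaces $\beta_0$ by $e^a\beta_0$ and $g_{0k}$ by $e^ag_{0k}$ for $k\neq0$. On the overlaps, which miss $p$, it changes neither $E$ nor $\phi$. Since $a$ does not depend on the point of $B$,
\[
(e^a\beta_0)^{-1}\,v(e^ag_{0k})\,\beta_k=\beta_0^{-1}\,v(g_{0k})\,\beta_k .
\]
The cocycle in (\ref{eq:eta}) is thus unchanged, and $T_a^*\eta=\eta$.

Along the curve $t\mapsto T_{ta}(E,\phi)$, the derivative of $g_{0k}$ is $ag_{0k}$, while $g_{jk}$ is constant for $j,k\ne0$. So (\ref{eq:eta}) gives
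\[
\eta(Y_a)=\res_p\tr(\phi\,\beta_0^{-1}a\beta_0)=\res_p\tr(ax)\,dz .
\]
Finally, Cartan's formula reads $0=L_{Y_a}\eta=d\big(\eta(Y_a)\big)-\omega(Y_a,\cdot)$.
\end{proof}

Take $a=e_iz^{-j}$, whose Hamiltonian is $x_{ij}$. The $h_k$ are local coordinates on $\tU$, so the chain rule gives
\begin{equation}
\label{eq:KPtoH}
Y_{e_iz^{-j}}=X_{x_{ij}}=\sum_{k=1}^N\frac{\partial x_{ij}}{\partial h_k}\,X_{h_k}.
\end{equation}

Conversely, the Taylor coefficients of $s_1,\dots,s_n$ at $p$ are linear functions on $V^*_{GL}$ with no common zero except $0$, so they span the dual space. They are polynomials in the $x_{ij}$, symmetric under renumbering of the sheets. Every linear function $h$ on $V^*_{GL}$ can therefore be written as such a polynomial $P(x_{ij})$, and the chain rule gives
\begin{equation}
\label{eq:HtoKP}
X_h=Y_{a_h},\qquad\text{where}\quad
a_h=\sum_{i,j}\frac{\partial P}{\partial x_{ij}}\,e_iz^{-j}\in\cO(\tU)\otimes\ft_- .
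\end{equation}
The coefficients of $a_h$ are constant on each fiber. Hence the Hitchin flow of $h$ is $T_{ta_h}$.

\section{The Hitchin system and the KP equations}
\label{sect:KP}

\begin{Def}[Sato Grassmannian; see \cite{AMP,Q}]
For a Noetherian $\CC$-algebra $R$, a point of $Gr_n(R)$ is an $R$-submodule $W\subset R((z))^{\oplus n}$ whose projection to $R((z))^{\oplus n}/R[[z]]^{\oplus n}$ has finitely generated kernel and cokernel. Their difference is the \emph{index}, written as a superscript. Let $\Gamma_n(R)$ be the group of invertible diagonal matrices over $R[[z]]$. The \emph{quotient Grassmannian} is the quotient sheaf $Z_n=Gr_n/\Gamma_n$, and $\overline W$ denotes the class of $W$. Tangent vectors are points over $\CC[\varepsilon]$, where $\varepsilon^2=0$.
\end{Def}

The $n$-component \emph{KP flow} of $a\in\ft((z))$ is $W\mapsto e^{ta}W$. This is a formal curve, defined over $\CC[t]/(t^k)$ for every $k$. When it is the Taylor expansion of a holomorphic curve $\CC\to Gr_n$, that curve is unique, and we call it the \emph{trajectory}. The images in $Z_n$ of the trajectories through $W$ form the \emph{KP orbit} of $\overline W$. On $Z_n$ the flow depends only on the class of $a$ in $\ft_-$. Over a base $S$, the coefficients of $a$ may be functions on $S$, and the orbit of an $S$-point is taken fiber by fiber.

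A bundle $E$ of rank $n$ and degree $d$ with a formal trivialization $\beta$ at $p$ has the \emph{Krichever point}
\[
W(E,\beta)=\beta\big(H^0(C\setminus\{p\},E)\big)=\bigcup_m\beta\big(H^0(C,E(mp))\big).
\]
The kernel and cokernel are $H^0(C,E)$ and $H^1(C,E)$, so the index is $d-n(g-1)$. Since $H^1(C,E(mp))=0$ for large $m$, the construction applies to algebraic or holomorphic families and commutes with base change. Formal eigenframes are unique up to $\Gamma_n$, so we obtain an $S_n$-equivariant morphism
\[
\Psi:\cM\longrightarrow Z_n^{d-n(g-1)},\qquad (E,\phi)\longmapsto\overline{W(E,\beta)} .
\]

\begin{lem}
\label{lem:flows}
The map $\Psi$ carries $T_{ta}$ to the KP flow of $a$. It maps each fiber of $\cM\to\tU$ onto a KP orbit.
\end{lem}

\begin{proof}
Modulo $t^k$, the matrices $e^{\pm ta}$ are meromorphic at $p$. So $E$ and the reglued bundle have the same sections with poles of finite order at $p$. In the new frame $e^{ta}\beta$, the expansions of these sections form $e^{ta}W(E,\beta)$. The Krichever points of the reglued bundles thus form the trajectory of $a$. The second assertion follows from Lemma~\ref{lem:transitive}.
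\end{proof}

\begin{lem}
\label{lem:recover}
If $W(E,\beta)=W(E',\beta')$ in $Gr_n(R)$, then $(E,\beta)\cong(E',\beta')$. In particular, two points of $\cM$ with the same image under $\Psi$ can be written as $(E,\phi)$ and $(E,\phi')$ with a common formal eigenframe. The same holds for tangent vectors, and locally for families.
\end{lem}

\begin{proof}
Expansion at $p$ is injective on $A=\cO(C\setminus\{p\})\otimes R$, and hence on the projective $A$-modules of sections of $E$ and $E'$. So $\beta'^{-1}\beta$ is an isomorphism between these modules. As $C\setminus\{p\}$ is affine, it is an isomorphism of bundles away from $p$. Its matrix in the frames $\beta,\beta'$ is the identity, so it extends to an isomorphism across $p$. For the other assertions, first absorb an element of $\Gamma_n$ into the eigenframe $\beta'$.
\end{proof}

Let $\cM^{SL}\subset\cM$ be the traceless locus. The group $\CC^*$ acts on it freely, and the quotient $\mathcal P=\cM^{SL}/\CC^*$ is isomorphic to the slice $x_1(0)-x_2(0)=1$. Forgetting the numbering identifies $\mathcal P/S_n$ with a dense open subset of $\PP(\cH^{SL})$.

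\begin{thm}[Embedding into a single Grassmannian]
\label{thm:absolute}
For every $d$, the map $\Psi$ induces a morphism $\mu:\mathcal P\to Z_n^{d-n(g-1)}$ that is injective on points and on tangent vectors. The KP flows are tangent to the images of the fibers of $PH$, and these images are KP orbits. Without the numbering, $\mu$ is a generically injective rational map from $\PP(\cH^{SL})$ to $Z_n^{d-n(g-1)}/S_n$.
\end{thm}

\begin{proof}
Scaling $\phi$ changes neither $E$ nor its eigenframes, so $\mu$ is defined. Suppose that two points of $\cM^{SL}$ have the same image. By Lemma~\ref{lem:recover} they are $(E,\phi)$ and $(E,\phi')$ with a common formal eigenframe. Then $\phi$ and $\phi'$ commute, and $\phi'=\lambda\phi$ by Lemma~\ref{lem:rigid}(2). The numberings correspond, since both are given by the common frame. Thus $\mu$ is injective.

In the same way, comparing a vector in the kernel of $d\Psi$ with the zero vector shows that it has the form $(E,\phi+\varepsilon\psi)$, with $E$ constant and $\psi$ traceless and commuting with $\phi$. So $\psi\in\CC\phi$, and the vector is tangent to the $\CC^*$-orbit. The remaining assertions follow from Lemma~\ref{lem:flows} and $S_n$-equivariance.
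\end{proof}

We turn to the relative Grassmannian. The sheets are not numbered over $U_p$, so there we expand functions on $C_s$ near $\pi^{-1}(p)$ in the basis $1,\tau/dz,\dots,(\tau/dz)^{n-1}$. Over $\tU$, their values on the $n$ sheets are obtained by applying the Vandermonde matrix
\[
\Delta=(x_i^k)_{1\le i\le n,\ 0\le k<n}\in GL_n(\cO_{\tU}[[z]]).
\]
In this basis a diagonal matrix $a$ acts as $\Delta^{-1}a\Delta$. These operators are the polynomials in the companion matrix $\Delta^{-1}x\Delta$ of $s$, which is defined over $U_p$. This gives the KP flows and the action of $\Gamma_n$ on $Gr_n\times U_p$. We denote the quotient by $Z_{n,U_p}$. Multiplication by $\Delta$ identifies it with $(Z_n\times\tU)/S_n$.

\begin{thm}[The Hitchin system as a KP system]
\label{thm:main}
Let $d=n(g-1)$, and fix $p$, $z$, and a square root $K^{1/2}$.
\begin{enumerate}
\item The line bundle $\pi^*K^{n/2}$ on the family of spectral curves defines a point $W\in Gr_n^0(U_p)$.
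\item The Krichever map identifies $H^{-1}(U_p)$ with the KP orbit of $\overline W$ in $Z^0_{n,U_p}$. It is thus a birational map from $\cH_C(n,n(g-1))$ to this orbit.
\item Under this map the KP equations pull back to the Hitchin system. The Hamiltonian flow of a linear function $h$ on $V^*_{GL}$ is the KP flow of the element $a_h$ in \eqref{eq:HtoKP}. Conversely, for any local numbering of the sheets, the KP flow of $e_iz^{-j}$ is the combination \eqref{eq:KPtoH} of Hitchin flows, with Hamiltonian $x_{ij}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By (\ref{eq:push}), the direct image of $\pi^*K^{n/2}$ is
\[
E_0=\bigoplus_{k=0}^{n-1}K^{n/2-k}.
\]
This bundle has degree $n(g-1)$ and does not depend on $s$. Trivialize it at $p$ by powers of $(dz)^{1/2}$, and let $W_0\in Gr_n^0(\CC)$ be its Krichever point. The point defined by the family is then $W=\cO_{U_p}\otimes W_0$, which lies in $Gr_n^0(U_p)$.

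(2) Consider the map $\cM\to Z_n^0\times\tU$ given by $\Psi$ and the projection. By Lemma~\ref{lem:recover}, two points with the same image have the same bundle and a common eigenframe. In this frame both Higgs fields have the matrix $x\,dz$ prescribed by the point of $\tU$, so they are equal. The argument applies to families as well. Hence the map is a monomorphism, and identifies $\cM$ with its image.

The pairs $(E_0,\tau)$ form a section of $\cM\to\tU$. Composing the trivialization in (1) with $\Delta$ gives an eigenframe for them, so this section maps to $\overline{\Delta W}$. By Lemma~\ref{lem:flows}, the image of $\cM$ is the KP orbit of $\overline{\Delta W}$. Dividing by the free action of $S_n$ identifies $\cM/S_n=H^{-1}(U_p)$ with the orbit of $\overline W$ in $Z^0_{n,U_p}$. The open set $H^{-1}(U_p)$ is dense because $\cH$ is irreducible.

(3) By Lemma~\ref{lem:flows}, the KP flow of $a$ pulls back to $T_{ta}$. The two assertions are therefore (\ref{eq:HtoKP}) and (\ref{eq:KPtoH}). The operator $\Delta^{-1}a_h\Delta$ is defined over $U_p$, because the polynomial $P$ is symmetric.
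\end{proof}

The condition $d=n(g-1)$ served only to provide the starting point $W$. In every degree, the same proof embeds $H^{-1}(U_p)$ as a family of KP orbits and gives (3).

\begin{rem}
\label{rem:conventions}
We have made two conventions of \cite{HM} precise.

First, writing the completed spectral curve as $n$ formal discs presupposes a numbering of $\pi^{-1}(p)$. This choice is tacit in \cite{HM}. We have recorded it by the cover $\tU$, and described what happens when it is forgotten.

Second, the displayed definition of $\Gamma_n$ in \cite{HM} requires a scalar constant term, whereas the proofs there use that every change of eigenframe lies in $\Gamma_n$. We have taken the group that those proofs require, and this is necessary. Indeed, by Lemma~\ref{lem:recover}, an element $\gamma\in\Gamma_n(\CC)$ that fixes $W(E,\beta)$ gives an automorphism of $(E,\phi)$, so $\gamma$ is scalar. With the smaller group, the flows of constant diagonal matrices would therefore add $n-1$ dimensions, and each orbit would be a $(\CC^*)^{n-1}$-bundle over the Hitchin fiber.
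\end{rem}

\end{document}
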